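\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\SFH{\mathit{SFH}}
\newcommand\SHM{\underline{\mathit{SHM}}}
\newcommand\KHM{\underline{\mathit{KHM}}}
\newcommand\HFK{\mathit{HFK}}
\newcommand\HF{\mathit{HF}}
\newcommand\HM{\mathit{HM}}
\newcommand\F{\mathcal{F}}
\newcommand\FF{\mathbb{F}}
\newcommand\im{\operatorname{im}}
\newcommand\rank{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A simultaneous equivalence of contact invariants]{A simultaneous equivalence of contact invariants in sutured Floer homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek showed that for each contact structure on a sutured 3-manifold, some isomorphism from sutured Heegaard Floer homology to sutured monopole Floer homology matches its two contact invariants. We prove that one isomorphism does this for all contact structures at once. On the span of the contact invariants, these isomorphisms can moreover be chosen to commute, up to units, with all contact gluing maps. In particular, the two invariants distinguish exactly the same pairs of contact structures. Our main tool is a way of merging several bypasses into one. It also shows that the minus versions of monopole and Heegaard knot Floer homology are isomorphic as ungraded modules over the polynomial ring in $U$.
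\end{abstract}

\maketitle

\section{Introduction}

Our aim in this article is to show that the contact invariants in sutured Heegaard Floer homology and sutured monopole Floer homology can be identified for all contact structures simultaneously. The vanishing of a contact invariant is a statement about one contact structure. To tell contact structures apart, or to bound the number of tight ones from below, one must instead compare several invariants inside one Floer group. We show that such comparisons have the same outcome in the two theories.

We state this result and some consequences next, and then sketch the argument. All coefficients have characteristic 2, and all sutured manifolds are balanced and connected.

\subsection{The simultaneous equivalence}

A closed contact 3-manifold has an invariant in monopole Floer homology \cite{kmos} and another in Heegaard Floer homology \cite{os-contact}. These are identified by the isomorphisms of Taubes \cite{taubes} and of Colin, Ghiggini, and Honda \cite{cgh}. Now let $\xi$ be a contact structure on a sutured manifold $(M,\Gamma)$, meaning that $\partial M$ is convex with dividing set $\Gamma$. There are again two invariants,
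\[c_{\HF}(\xi)\in\SFH(-M,-\Gamma)\quad\text{and}\quad c_{\HM}(\xi)\in\SHM(-M,-\Gamma),\]
due to Honda, Kazez, and Mati\'c \cite{hkm-contact} and to Baldwin and Sivek \cite{bs-contact}. The first lies in a vector space over $\FF=\mathbb{Z}/2\mathbb{Z}$. The second lies in a vector space over the Novikov field $\Lambda$ of $\FF$, with real exponents, and is defined only up to a unit of $\Lambda$. We write $\doteq$ for equality up to a unit. Our starting point is the main theorem of \cite{bs-equiv}.

\begin{theorem}[Baldwin--Sivek]
\label{thm:bs}
For each contact structure $\xi$ on $(M,\Gamma)$, some isomorphism $\SFH(-M,-\Gamma)\otimes\Lambda\to\SHM(-M,-\Gamma)$ takes $c_{\HF}(\xi)\otimes1$ to $c_{\HM}(\xi)$.
\end{theorem}

This isomorphism is built from a partial open book for $\xi$, and nothing is asserted about its effect on other contact classes. Indeed, since $\Lambda$ is a field, Theorem \ref{thm:bs} amounts to two statements: the groups have the same dimension, and $c_{\HF}(\xi)=0$ if and only if $c_{\HM}(\xi)=0$.

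Both theories also have gluing maps. If $M$ lies in the interior of $M'$, then a contact structure $\zeta$ on the complement, with dividing set $\Gamma\cup\Gamma'$, induces maps $\Phi^{\HF}_\zeta$ and $\Phi^{\HM}_\zeta$ from the Floer groups of $(-M,-\Gamma)$ to those of $(-M',-\Gamma')$ \cite{hkm-gluing,li-gluing}. These include the maps induced by diffeomorphisms and by bypass attachments. Let
\[C(M,\Gamma)\subset\SFH(-M,-\Gamma)\otimes\Lambda\]
be the span of all the classes $c_{\HF}(\xi)\otimes1$.

\begin{theorem}[Main Theorem]
\label{thm:main}
There are isomorphisms
\[\theta_{M,\Gamma}:\SFH(-M,-\Gamma)\otimes\Lambda\to\SHM(-M,-\Gamma),\]
one for each sutured manifold, with the following properties.
\begin{enumerate}
\item For every contact structure $\xi$ on $(M,\Gamma)$, we have
\[\theta_{M,\Gamma}(c_{\HF}(\xi)\otimes1)\doteq c_{\HM}(\xi).\]
\item For every gluing map from $(M,\Gamma)$ to $(M',\Gamma')$, we have
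\[\theta_{M',\Gamma'}\circ(\Phi^{\HF}_\zeta\otimes1)\doteq\Phi^{\HM}_\zeta\circ\theta_{M,\Gamma}\quad\text{as maps on }C(M,\Gamma).\]
\end{enumerate}
\end{theorem}

Taking $M$ to be the complement of a ball in a closed manifold $Y$ gives the corresponding statement for the Ozsv\'ath--Szab\'o invariants in $\widehat{\HF}(-Y)$.

\begin{remark}
The isomorphism of the underlying groups is due to Lekili \cite{lekili}, together with either \cite{taubes,cgh} or \cite{klt}. It has since been refined to respect gradings by Li and Ye \cite{ly-euler}, and extended to sutured embedded contact homology by Colin, Ghiggini, and Honda \cite{cgh-sutured}. Compatibility with cobordism maps remains open even for closed manifolds; see \cite{iida} for a recent discussion. We know of no earlier general comparison of the linear relations among contact invariants in the two theories. We do not claim that $\theta_{M,\Gamma}$ is canonical, or that (2) holds outside $C(M,\Gamma)$.
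\end{remark}

\subsection{Applications}

The first consequence is immediate.

\begin{corollary}
Contact structures $\xi,\xi'$ on $(M,\Gamma)$ satisfy $c_{\HF}(\xi)=c_{\HF}(\xi')$ if and only if $c_{\HM}(\xi)\doteq c_{\HM}(\xi')$. A family of contact structures has linearly independent invariants in one theory if and only if it does in the other. \qed
\end{corollary}

An oriented Legendrian knot $K\subset Y$ determines a contact structure on its complement with two meridional sutures. The Heegaard Floer invariant of this contact structure is Stipsicz and V\'ertesi's form $\mathcal{L}_{\HF}$ of the LOSS invariant \cite{sv}, and its monopole invariant is the class $\mathcal{L}_{\HM}$ of \cite{bs-leg}. Theorem \ref{thm:bs} shows that these vanish together. Theorem \ref{thm:main} also compares Legendrian knots whose invariants are nonzero.

\begin{corollary}
For an oriented knot $K\subset Y$, there is one isomorphism
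\[\widehat{\HFK}(-Y,K)\otimes\Lambda\to\KHM(-Y,K)\]
which takes $\mathcal{L}_{\HF}\otimes1$ to $\mathcal{L}_{\HM}$, up to a unit, for every contact structure on $Y$ making $K$ Legendrian. \qed
\end{corollary}

Our method gives some information beyond the contact classes. Call a gluing map a \emph{multi-bypass map} if it is given by attaching bypasses along one or more pairwise disjoint arcs.

\begin{theorem}
\label{thm:rank}
Every multi-bypass map has the same rank in the two theories.
\end{theorem}

Li \cite{li-knot} defined a $\Lambda[U]$-module $\KHM^-$ as a candidate monopole counterpart of $\HFK^-$. Theorem \ref{thm:rank} leads to the following comparison, which we have not found in the literature.

\begin{theorem}
\label{thm:minus}
For every oriented null-homologous knot $K\subset Y$, there is an isomorphism of ungraded $\Lambda[U]$-modules
\[\HFK^-(-Y,K)\otimes\Lambda\cong\KHM^-(-Y,K).\]
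\end{theorem}

\subsection{Proof outline}

We use Theorem \ref{thm:bs} as a black box, and we count no holomorphic curves or monopoles. The main step is to show that the span of $c(\xi_1),\dots,c(\xi_k)$ has the same dimension in both theories. We do this by induction on $k$, realizing the quotient by $c(\xi_1)$ geometrically. That is, we construct contact structures $\xi_2',\dots,\xi_k'$ on another sutured manifold such that, in both theories,
\[\langle c(\xi_1),\dots,c(\xi_k)\rangle/\langle c(\xi_1)\rangle\cong\langle c(\xi_2'),\dots,c(\xi_k')\rangle.\]

The construction has three parts. We drill out a Legendrian arc, chosen so that $c(\xi_1)$ lifts to the generator of a one-dimensional graded summand for the complement. We then stabilize the arc many times, after which the $c(\xi_j)$ all lift to a single degree without any change in their linear relations. In this degree, the lift of $c(\xi_1)$ spans the image of a multi-bypass map. Finally, we show that the image of any multi-bypass map is the kernel of a gluing map. This gluing map produces the $\xi_j'$.

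The first part is a sutured version of Ozsv\'ath and Szab\'o's description of the contact class using the binding of an open book \cite{os-contact}, and it borrows a stabilization used by Vela-Vick \cite{vv}. The second is a variant of arguments of Etnyre, Vela-Vick, and Zarev \cite{evz}, Li \cite{li-knot}, and Li and Ye \cite{ly-diagrams}. The third rests on Lemma \ref{lem:merge}, which merges two bypasses into one. It was suggested by gluing along a disk in Zarev's bordered sutured theory \cite{zarev}, but we have not seen it stated, and its proof does not use that theory.

\subsection{Organization}

Section \ref{sec:background} collects the properties of the two theories that we need. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:rank}. Section \ref{sec:minus} contains the proof of Theorem \ref{thm:minus}.

\section{Background}
\label{sec:background}

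We write $\F(M,\Gamma)$ for either $\SFH(-M,-\Gamma)\otimes\Lambda$ or $\SHM(-M,-\Gamma)$, and $c(\xi)$ for the contact invariant in it. Statements about $\F$ are asserted for both theories, with the same topological data. These spaces are finite-dimensional, and they are one-dimensional for product sutured manifolds.

The monopole group is defined as the monopole Floer homology of a closure $(Y,R)$, in the top $\mathrm{Spin}^c$ structures with respect to the surface $R$, with coefficients twisted by a curve $\eta\subset R$ \cite{km}. Different closures are related by isomorphisms which are canonical up to units \cite{bs-nat}. By Giroux flexibility, we always assume that contact structures on the same sutured manifold agree near the boundary.

\subsection{Gluing maps}

Suppose $M\subset\operatorname{int}M'$, and let $\zeta$ be a contact structure on $M'\smallsetminus\operatorname{int}M$ with dividing set $\Gamma\cup\Gamma'$. We always assume that each component of this complement meets $\partial M'$. There is then a map
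\[\Phi_\zeta:\F(M,\Gamma)\to\F(M',\Gamma'),\]
defined up to a unit in the monopole case. It has the following properties, by \cite{hkm-gluing,jz} in Heegaard Floer homology and by \cite{bs-contact} and \cite[Theorem 1.1 and Corollary 1.4]{li-gluing} in monopole Floer homology.
\begin{itemize}
\item It depends only on the isotopy class of $\zeta$. An invariant collar induces the identity, and $\Phi_{\zeta'}\circ\Phi_\zeta\doteq\Phi_{\zeta\cup\zeta'}$.
\item We have $\Phi_\zeta(c(\xi))\doteq c(\xi\cup\zeta)$.
\item A contact $1$-handle induces an isomorphism.
\end{itemize}
In particular, attachments with disjoint supports commute up to a unit. On the Heegaard Floer side these facts rest on Giroux's correspondence, for which see \cite{bhh}. Unlike \cite{bs-equiv}, we make no attempt to avoid it.

\subsection{Partial open books}
\label{ssec:pob}

Let $H(S)$ denote the product sutured manifold $S\times[-1,1]$ with its standard tight contact structure. By \cite{hkm-contact}, every $(M,\Gamma,\xi)$ is obtained from some $H(S)$ by attaching contact $2$-handles along curves
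\[s_i=(c_i\times\{1\})\cup(\partial c_i\times[-1,1])\cup(h(c_i)\times\{-1\}),\qquad i=1,\dots,n.\]
Here the $c_i$ are disjoint properly embedded arcs in $S$, as are the $h(c_i)$, and $\partial h(c_i)=\partial c_i$. The surface $R_+(\Gamma)$ is homeomorphic to $S$ cut along the $c_i$. The class $c(\xi)$ is the image of a generator of $\F(H(S))$ under the handle maps.

A \emph{positive stabilization} along an arc $\sigma\subset S$ attaches a band to $S$ at $\partial\sigma$ and adds its cocore $c_0$ to the list of arcs, with $h(c_0)=c_0$. It then replaces every $h(c_i)$, including $h(c_0)$, by its image under the right-handed Dehn twist about the union of $\sigma$ with the core of the band. This does not change $(M,\Gamma,\xi)$.

\subsection{Exact triangles}
\label{ssec:triangles}

The attaching arc of a bypass has a disk neighborhood meeting the sutures in three parallel chords. Attaching the bypass rotates these chords by one step, that is, by a sixth of a turn. The direction of rotation is determined by the orientation of $\partial M$, and we call it \emph{positive}. The three successive rotations give the \emph{bypass exact triangle}
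\[\F(M,\Gamma_0)\to\F(M,\Gamma_1)\to\F(M,\Gamma_2)\to\F(M,\Gamma_0),\]
in which every arrow is the gluing map of a bypass. In Heegaard Floer homology this is due to Honda; see \cite[Section 6]{evz} and \cite{ls}. The monopole version is proved in \cite{bs-contact}.

Now suppose $(M,\Gamma)$ is obtained from $(N,\gamma_0)$ by attaching a contact $2$-handle along a curve $\mu$. The handle is a standard neighborhood of its cocore $\tau$, a Legendrian arc with endpoints on $\Gamma$. After stabilizing $\tau$ a total of $m$ times, the complement of a standard neighborhood is $(N,\gamma_m)$, where $\gamma_m$ differs from $\gamma_0$ by $m$ Dehn twists about $\mu$. Let $V_m=\F(N,\gamma_m)$. The two kinds of stabilization and the $2$-handle give gluing maps
\[\psi_\pm:V_m\to V_{m+1},\qquad p:V_m\to\F(M,\Gamma).\]
Stabilizations commute and take place inside the standard neighborhood, so
\begin{equation}
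\label{eqn:comm}
\psi_+\psi_-\doteq\psi_-\psi_+\quad\text{and}\quad p\circ\psi_\pm\doteq p.
\end{equation}
A stabilization is supported near a point of $\tau$. It amounts to attaching a bypass to the complement along an arc in a thin annulus parallel to $\mu$. Using disjoint annuli, we see that $\psi_+^u\psi_-^w$ is a multi-bypass map whenever $u+w\geq1$.

The following triangle is well known; compare \cite{li-knot,ly-diagrams}.

\begin{lemma}
\label{lem:triangle}
There is an exact triangle $V_m\to V_{m+1}\xrightarrow{\,p\,}\F(M,\Gamma)\to V_m$.
\end{lemma}

\begin{proof}
Up to a contact $1$-handle isomorphism, $p$ is the map induced by a $4$-dimensional $2$-handle attached along a pushoff of $\mu$ with the $\partial N$-framing. This is the definition in monopole Floer homology \cite[Section 4.2]{bs-contact}, and a theorem of Ghosh and Zemke in Heegaard Floer homology \cite{gz}. Thus $p$ is part of a surgery exact triangle \cite{kmos,os-prop}.

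The third term comes from changing the framing by $\pm1$, with a universal sign. That surgery returns $N$, with the sutures changed by one Dehn twist about $\mu$. The third term is therefore always $V_m$ or always $V_{m+2}$. For the standard unknotted arc in a Darboux ball, $\dim V_m=m+1$ and $p$ maps onto a one-dimensional space. So the third term is $V_m$.
\end{proof}

\subsection{Gradings}

Let $Q\subset(N,\gamma)$ be a connected, co-oriented, properly embedded surface with connected boundary. It is \emph{admissible} if $\partial Q$ meets $\gamma$ transversely and nontrivially and $\frac12|\partial Q\cap\gamma|-\chi(Q)$ is even. In the sutured decomposition along $Q$, the copy of $Q$ whose co-orientation points outward joins $R_+$.

Two contact structures $\zeta,\zeta'$ on $(N,\gamma)$ have relative $\mathrm{Spin}^c$ structures whose difference lies in $H^2(N,\partial N)$. We write $d_a(\zeta,\zeta')\in\mathbb{Z}$ for its value on a class $a\in H_2(N,\partial N)$.

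\begin{proposition}
\label{prop:gradings}
A nonzero class $a\in H_2(N,\partial N)$ determines a relative $\mathbb{Z}$-grading on $\F(N,\gamma)$ with the following properties.
\begin{enumerate}
\item Bypass maps are homogeneous.
\item Contact invariants are homogeneous. If $c(\zeta)$ and $c(\zeta')$ are nonzero, then their degrees differ by $d_a(\zeta,\zeta')$.
\item An admissible surface $Q$ representing $a$ singles out one degree. Its summand $\F(N,\gamma|Q)$ is isomorphic to $\F$ of the decomposition along $Q$, when the latter is balanced and connected. A contact $2$-handle attached away from $Q$ maps this summand into the corresponding summand for the new manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
These facts are known, and we indicate their sources. In Heegaard Floer homology, we grade by evaluating differences of relative $\mathrm{Spin}^c$ structures on $a$. The class $c(\zeta)$ lies in the $\mathrm{Spin}^c$ structure of $\zeta$, and gluing maps extend $\mathrm{Spin}^c$ structures by the attached plane field; see \cite{jz} and \cite[Section 4]{ly-enhanced}. This gives (1) and (2). The summand in (3) consists of the $\mathrm{Spin}^c$ structures which are outer with respect to $Q$, and the isomorphism is \cite[Theorem 1.3]{juhasz}. Being outer is a condition along $Q$, so it is preserved by attachments away from $Q$.

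In monopole Floer homology, one extends an admissible representative $Q$ of $a$ to a closed surface $\bar Q$ in a closure and grades by $\pm\frac12\langle c_1(\mathfrak{s}),[\bar Q]\rangle$ \cite{li-knot,gl}. The result is independent of the representative up to a shift \cite[Theorem 1.12]{gl}. Handle maps supported away from $Q$ come from surgeries disjoint from $\bar Q$, and so preserve this grading. Choosing $Q$ disjoint from the attaching arc gives (1); see also \cite[Section 4]{wang}. The summand in (3) is the one which is extremal for the adjunction inequality of $\bar Q$, and the isomorphism is \cite[Proposition 6.9]{km} in the form used in \cite{li-knot,gl}.

For (2), take the closure to have large genus, with gluing map equal to the identity on a part of the auxiliary surface which misses $\bar Q$ and contains $\eta$ and a dual curve. It is then a contact closure in the sense of \cite{bs-contact}. By definition, $c(\zeta)$ and $c(\zeta')$ lie in the $\mathrm{Spin}^c$ structures of extensions of $\zeta$ and $\zeta'$ which agree outside $N$. The difference of these evaluates on $\bar Q$ to $d_a(\zeta,\zeta')$, and we fix the sign of the grading accordingly.
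\end{proof}

\subsection{Untwisted coefficients}

The next lemma will control the units in the monopole theory. It comes from the comparison of twisted and untwisted coefficients in \cite{km,bs-nat}.

\begin{lemma}
\label{lem:lattice}
Fix finitely many sutured manifolds, contact structures on them, and gluing maps between them. Each of the groups $\SHM(-M,-\Gamma)$ can be written as $L(M,\Gamma)\otimes_\FF\Lambda$, for an $\FF$-vector space $L(M,\Gamma)$, in such a way that each of the given contact invariants and gluing maps is a unit multiple of one defined over $\FF$.
\end{lemma}

\begin{proof}
Decompose the gluing maps into contact handle maps. Write each contact invariant as the image under handle maps of the generator for a product. Only finitely many manifolds and handles occur, so we may use closures of a single large genus throughout.

For each closure $(Y,R)$, excision with $R\times S^1$ gives an isomorphism from the untwisted group over $\FF$, tensored with $\Lambda$, to the twisted group \cite[Lemma 4.9]{km}. The excision cobordism is a product away from a neighborhood of $R$. This isomorphism therefore intertwines the untwisted and twisted maps induced by any cobordism which is a product near $R$. The contact handle maps \cite{bs-contact} and the canonical isomorphisms between closures of equal genus \cite{bs-nat} are compositions of such maps and their inverses. We may thus take $L(M,\Gamma)$ to be the untwisted group.
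\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

Most of this section is devoted to the following numerical statement.

\begin{theorem}
\label{thm:span}
For any contact structures $\xi_1,\dots,\xi_k$ on $(M,\Gamma)$, the span of $c(\xi_1),\dots,c(\xi_k)$ has the same dimension in the two theories.
\end{theorem}

We first show that this suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every sutured manifold and every nonzero $x\in\SFH(-M,-\Gamma)$ of the form $c_{\HF}(\xi)$, choose a vector $\hat x$ representing $c_{\HM}(\xi)$. By Theorem \ref{thm:span} with $k\leq2$, this vector is nonzero and the line it spans depends only on $x$. For every gluing map, write $\Phi$ for the Heegaard Floer map and choose a representative $\hat\Phi$ of the monopole map. We look for units $\lambda_x$ and $\lambda_\Phi$ such that:
\begin{enumerate}
\item[(a)] $\sum_{x\in I}\lambda_x\hat x=0$ for each minimal linearly dependent set $I$ of nonzero contact classes;
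\item[(b)] $\lambda_\Phi\hat\Phi(\lambda_x\hat x)=\lambda_{y}\hat y$ whenever $y=\Phi(x)$ is nonzero.
\end{enumerate}

By Theorem \ref{thm:span}, the vectors $\hat x$ with $x\in I$ satisfy exactly one linear relation up to scale, and all of its coefficients are nonzero. So (a) prescribes the ratios $\lambda_x/\lambda_{x'}$ for $x,x'\in I$. Since $\hat\Phi(\hat x)\doteq\hat y$, condition (b) prescribes $\lambda_\Phi\lambda_x/\lambda_y$. We therefore have a system of equations, each of which sets a monomial in the unknowns equal to an element of $\Lambda^\times$.

Every finite subsystem has a solution. Indeed, use Lemma \ref{lem:lattice} to scale the vectors and maps involved so that they are defined over $\FF$. Then (a) holds because the only nonzero coefficient in $\FF$ is $1$, and (b) holds because proportional nonzero vectors over $\FF$ are equal.

The equations thus define a homomorphism to $\Lambda^\times$ from a subgroup of the free abelian group on the unknowns. The group $\Lambda^\times$ is divisible: monomials have all roots since the exponents are real, series with leading term $1$ have odd roots by Hensel's lemma, and square roots are obtained by halving exponents. The homomorphism therefore extends to the whole group, and the full system has a solution.

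By (a), the assignment $x\otimes1\mapsto\lambda_x\hat x$ extends to a linear map on $C(M,\Gamma)$. This map is injective by Theorem \ref{thm:span}. It extends to an isomorphism $\theta_{M,\Gamma}$ since the two Floer groups have the same dimension. Property (1) is then clear. Property (2) follows from (b), together with the fact that $\Phi(x)=0$ implies $\hat\Phi(\hat x)=0$ by Theorem \ref{thm:bs}.
\end{proof}

\subsection{Merging bypasses}

\begin{lemma}
\label{lem:merge}
Let $b:\F(M,\gamma)\to\F(M,\gamma')$ be a multi-bypass map with $n\geq2$ arcs. There are a multi-bypass map $b^*$ with $n-1$ arcs on another manifold $M^*$, and an injective gluing map $\iota$ from $\F(M,\gamma')$ to the target of $b^*$, such that
\[\im b^*=\iota(\im b).\]
\end{lemma}

\begin{proof}
We first treat the case $n=2$.

\smallskip
\noindent\emph{Step 1: the manifold and its sutures.}
Let $D$ and $D'$ be disjoint disk neighborhoods of the two arcs. We will use the following chord diagrams on six points:
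\begin{gather*}
X_0=(12)(36)(45),\qquad X_1=(23)(14)(56),\qquad X_2=(34)(25)(16),\\
E_0=(12)(34)(56),\qquad E_1=(23)(45)(16).
\end{gather*}
Label the points of $\gamma\cap\partial D$ by $1,\dots,6$ in the positive direction, so that $\gamma\cap D=X_0$. Label those of $\gamma\cap\partial D'$ by $1',\dots,6'$ in the negative direction, so that $\gamma\cap D'=X_1$. Each disk has two such labelings, which differ by $3$. We choose them so that the boundary arcs from $1$ to $2$ and from $1'$ to $2'$ lie in regions of the same sign.

A pair $K$ of chord diagrams on $D$ and $D'$ determines sutures on $\partial M$ which agree with $\gamma$ elsewhere. In this notation, $b$ is the composition of the two bypass maps
\[(X_0,X_1)\to(X_1,X_1)\to(X_1,X_0).\]

Form $M^*$ by attaching an oriented $1$-handle $D^2\times I$ along $D$ and $D'$, so that $i$ and $i'$ are the ends of a vertical segment. Sutures on $\partial M^*$ are then specified by arcs in the annulus $\partial D^2\times I$. This annulus contains two disjoint disks, whose marked points in positive order are $1,2,3,3',2',1'$ and $4,5,6,6',5',4'$. In the first disk, the patterns
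\[T_0=(1\,2)(3\,1')(2'\,3'),\quad T_1=(2\,3)(1\,3')(1'\,2'),\quad T_2=(1\,1')(2\,2')(3\,3')\]
form a bypass triangle $T_0\to T_1\to T_2\to T_0$. Adding $3$ to the labels gives such a triangle in the second disk. Let $A_{ij}$ be the sutures with pattern $i$ in the first disk and pattern $j$ in the second, and let $\F_{ij}=\F(M^*,A_{ij})$. We obtain exact triangles in each of the indices $i,j\in\mathbb{Z}/3\mathbb{Z}$, and the maps in the two directions commute up to units.

When $i,j\in\{0,1\}$, only two arcs of $A_{ij}$ cross the annulus. Hence $(M^*,A_{ij})$ is obtained by attaching a contact $1$-handle to $(M,K_{ij})$, where
\[K_{00}=(X_0,X_1),\quad K_{11}=(X_1,X_0),\quad K_{01}=(E_0,E_1),\quad K_{10}=(E_1,E_0).\]
Note that $K_{00}$ is $\gamma$ and $K_{11}$ is $\gamma'$.

\smallskip
\noindent\emph{Step 2: some gluing maps.}
Shrink $M$ by removing a collar. Let $\beta\subset M^*$ be the ball formed by the handle and the parts of the collar over $D$ and $D'$. Give the rest of the collar the invariant contact structure.

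A pair $K$ and a pattern $A$ on the annulus determine a dividing set on $\partial\beta$. After rounding corners, it is the union of $A$ with the diagrams of $K$, each rotated one step in the negative direction. This lowers the labels on $D$ by one and raises those on $D'$ by one. (Rounding the two edges of $\partial D\times I$ shifts the endpoints by one step in total. The direction is negative because the tight bypass layer $D\times I$ would otherwise have three dividing curves.)

Call $(K,A)$ \emph{tight} if this dividing set is connected. In that case $\beta$ has a unique tight contact structure with this boundary \cite{eliashberg}, and we obtain a gluing map
\[\Phi(K,A):\F(M,K)\to\F(M^*,A).\]
A bypass attached to a tight ball is trivial if it leaves the dividing set connected, and the result is then again a tight ball \cite{honda}. This gives the following rule.

\begin{itemize}
\item[($*$)] If two tight pairs differ by one bypass in $D$, in $D'$, or in the annulus, then their maps differ, up to a unit, by composition with that bypass map.
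\end{itemize}

The pairs $(K_{ij},A_{ij})$ are tight, and their maps are the contact $1$-handle isomorphisms. The pairs in the table below are also tight. The last column lists the twelve marked points in the order in which the dividing curve visits them, beginning with an arc of $A$.
\[
\begin{array}{c|c|c|l}
K&A&K\text{ rotated}&\text{dividing curve}\\ \hline
K_{00}&A_{02}&(X_2,X_2)&1,2,5,5',2',3',4',4,3,1',6',6\\
K_{00}&A_{12}&(X_2,X_2)&1,3',4',4,3,2,5,5',2',1',6',6\\
(X_1,X_1)&A_{12}&(X_0,X_2)&1,3',4',4,5,5',2',1',6',6,3,2\\
K_{11}&A_{12}&(X_0,X_1)&1,3',2',1',4',4,5,5',6',6,3,2\\
K_{10}&A_{12}&(E_0,E_1)&1,3',2',1',6',6,5,5',4',4,3,2
\end{array}
\]
Adding $3$ to all labels in the last row shows that $(K_{01},A_{21})$ is tight as well.

\smallskip
\noindent\emph{Step 3: the image.}
Let $b^*:\F_{02}\to\F_{12}$ be the bypass map, and set
\[\iota=\Phi(K_{11},A_{12}),\qquad\sigma=\Phi(K_{00},A_{02}).\]
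Applying ($*$) to the first four rows of the table gives
\begin{equation}
\label{eqn:square}
b^*\circ\sigma\doteq\Phi(K_{00},A_{12})\doteq\iota\circ b.
\end{equation}

By ($*$), the map $\Phi(K_{10},A_{12})$ followed by $\F_{12}\to\F_{10}$ is an isomorphism. So $\F_{12}\to\F_{10}$ is surjective. By exactness, $\F_{10}\to\F_{11}$ is zero and $\F_{11}\to\F_{12}$ is injective. Now $\iota$ is the isomorphism $\Phi(K_{11},A_{11})$ followed by this last map, so $\iota$ is injective.

In the same way, $\Phi(K_{01},A_{21})$ shows that $\F_{21}\to\F_{01}$ is surjective, so $\F_{01}\to\F_{11}$ is zero. The composition $\F_{01}\to\F_{02}\to\F_{12}$ agrees up to a unit with $\F_{01}\to\F_{11}\to\F_{12}$. Hence $b^*$ vanishes on the image of $\F_{01}$.

Finally, $\sigma$ followed by $\F_{02}\to\F_{00}$ is an isomorphism, again by ($*$). Exactness then gives
\[\F_{02}=\im\sigma+\im(\F_{01}\to\F_{02}).\]
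Therefore $\im b^*=\im(b^*\circ\sigma)$, which equals $\iota(\im b)$ by \eqref{eqn:square}.

\smallskip
For $n>2$, carry out this construction on two of the arcs. The other $n-2$ arcs persist on $\partial M^*$, and we follow $b^*$ by their bypass maps. These commute with $\iota$, so the equality of images persists. The map $\iota$ remains injective after these bypasses are attached, because the argument above applies to any sutures outside $D\cup D'$.
\end{proof}

\begin{proposition}
\label{prop:coker}
For every multi-bypass map $b$, there is a gluing map $q$, defined on the target of $b$, such that $\ker q=\im b$ in both theories.
\end{proposition}

\begin{proof}
Repeated use of Lemma \ref{lem:merge} gives a single bypass map $b^*$ and an injective gluing map $\iota$ with $\im b^*=\iota(\im b)$. Let $q$ be $\iota$ followed by the next map in the bypass triangle of $b^*$. Then $\ker q=\iota^{-1}(\im b^*)=\im b$.
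\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
In the notation of the last proof, $\rank b=\rank b^*$. The rank of a map in an exact triangle is determined by the dimensions of the three terms. These agree in the two theories by Theorem \ref{thm:bs}.
\end{proof}

\subsection{An arc adapted to a contact structure}

\begin{proposition}
\label{prop:arc}
Suppose $\Gamma$ is connected, and let $\xi$ be a contact structure on $(M,\Gamma)$. Then $(M,\Gamma,\xi)$ is obtained from some $(N,\gamma_0,\zeta)$ by attaching a contact $2$-handle along a curve $\mu$, in such a way that the following holds. There is a class $a\in H_2(N,\partial N)$ with $a\cdot\mu=\pm1$ for which $c(\zeta)$ lies in a one-dimensional graded summand of $\F(N,\gamma_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the manifold $N$.}
Choose a partial open book for $\xi$ as in Subsection \ref{ssec:pob}. After positive stabilizations, we may assume that $\partial S$ is connected and $n\geq1$. Let $B\subset\partial S$ be an arc containing all endpoints of the $c_i$ in its interior. Let $P_+$ be a regular neighborhood of $B\cup c_1\cup\dots\cup c_n$, and let $S_0$ be the closure of $S\smallsetminus P_+$. Then $S_0\cong R_+(\Gamma)$ has connected boundary, so $S_0\cap P_+$ is a single arc. It follows that $\partial P_+$ is connected. Since $\chi(P_+)=1-n$, the number $n$ is even.

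Stabilize once more, along an arc parallel to $B$ whose endpoints lie just beyond $P_+\cap\partial S$. Call the new surface $S'$ and the new arc $c_0$. The new Dehn twist is about a curve $\delta$ parallel to the component of $\partial S'$ containing $B$. Write $h'(c_i)$ for the new lower arcs and $s_0,\dots,s_n$ for the attaching curves. Let $(N,\gamma_0,\zeta)$ be obtained from $H(S')$ by attaching contact $2$-handles along $s_1,\dots,s_n$ only, and let $\mu=s_0$. Attaching the last handle recovers $(M,\Gamma,\xi)$.

\smallskip
\noindent\emph{Step 2: the surface.}
For $i\geq1$, each end of $h'(c_i)$ spirals once around a collar containing $\delta$. The arc therefore crosses $c_0$ exactly twice, in opposite directions. Let $\ell_i$ be the subarc between these crossings. The $\ell_i$ are attached to the same side of $c_0$. Their endpoints occur along $c_0$, suitably oriented, in the same order as the endpoints of the $c_i$ along $B$.

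Let $e\subset\operatorname{int}c_0$ be an arc containing these endpoints, and let $P_-$ be a thin neighborhood of $e\cup\ell_1\cup\dots\cup\ell_n$ on that side of $c_0$. Then $P_-\cong P_+$, so $\partial P_-=e\cup e'$ for a single arc $e'$. Define a surface in $H(S')$ by
\[Q=\big(c_0\times[0,1]\big)\cup\big(P_-\times\{0\}\big)\cup\big(((c_0\smallsetminus e)\cup e')\times[-1,0]\big),\]
co-oriented upward along $P_-\times\{0\}$. Its boundary is one circle, which meets the suture twice, and $\chi(Q)=1-n$. So $Q$ is admissible.

For $i\geq1$, the arc $c_i$ misses $c_0$ and the arc $h'(c_i)$ misses $(c_0\smallsetminus e)\cup e'$. Thus $Q$ is disjoint from $s_1,\dots,s_n$, and is an admissible surface in $N$ as well. Let $a=[Q]$. In $H(S')$, the surface $Q$ is homologous to $c_0\times[-1,1]$ and the curve $\mu$ is homologous to $\pm\delta$. Hence $a\cdot\mu=\pm1$.

Let $S''$ be obtained by cutting $S'$ along $c_0$ and attaching a new copy of $P_-$ along $e$, on the side of the cut from which the spirals arrive. Decomposing $H(S')$ along $Q$ gives the product $H(S'')$. Indeed, the block $P_-\times[-1,0]$ remains attached only along $e\times[-1,0]$, and its top face joins $R_+$, while the notch it leaves behind joins $R_-$. By Proposition \ref{prop:gradings}(3), the summand $\F(H(S')|Q)$ is one-dimensional, so it is all of $\F(H(S'))$. The same proposition now gives
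\[c(\zeta)\in\F(N,\gamma_0|Q)\cong\F(W),\]
where $W$ is obtained from $H(S'')$ by attaching the $2$-handles along $s_1,\dots,s_n$.

\smallskip
\noindent\emph{Step 3: $W$ is a product.}
We may view $S''$ as $S=S_0\cup P_+$ with $P_-$ attached to $\partial S_0$, next to an endpoint $z$ of the arc $S_0\cap P_+$. Thus
\[\pi_1(S'',z)=\pi_1(S_0)*\pi_1(P_+)*\pi_1(P_-).\]
The last two factors are free on the loops $\kappa_i^+$ and $\kappa_i^-$ obtained by closing up $c_i$ along $B$ and $\ell_i$ along $e$, respectively.

In $H(S'')$, the upper arc of $s_i$ is $c_i$. Each end of its lower arc runs parallel to the boundary, past $z$, to $e$, and the rest of that arc is the copy of $\ell_i$ in $P_-$. So $s_i$ passes once over the $i$th $1$-handle of $P_-\times[-1,1]$ and misses the other $1$-handles of this piece. It follows that $W$ is a handlebody, and that $\pi_1(W)$ is obtained from $\pi_1(S'')$ by imposing the relations $\kappa_i^+=\kappa_i^-$.

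The surface $R_+(W)$ is $S''$ cut along the $c_i$, which deformation retracts onto $S_0\cup P_-$. The inclusion therefore induces an isomorphism
\[\pi_1(R_+(W))=\pi_1(S_0)*\pi_1(P_-)\to\pi_1(W).\]
By Stallings' theorem \cite[Theorem 10.2]{hempel}, a compact orientable irreducible $3$-manifold is a product over any compact connected subsurface of its boundary, other than a disk or sphere, whose inclusion is an isomorphism on $\pi_1$. Hence $W$ is a product sutured manifold, and $\F(W)$ is one-dimensional.
\end{proof}

\subsection{Stabilizing the arc}

Let $N$, $\zeta$, and $a$ be as in Proposition \ref{prop:arc}, and suppose $c(\xi)\neq0$. We use the notation $V_m$, $\psi_\pm$, and $p$ of Subsection \ref{ssec:triangles}, and grade each $V_m$ by $a$.

The classes $\psi_+^u\psi_-^w(c(\zeta))$ are all nonzero, since $p$ takes them to $c(\xi)$. The complements of a positive and a negative stabilization have $\mathrm{Spin}^c$ structures which differ by the Poincar\'e dual of the meridian $\mu$. By Proposition \ref{prop:gradings}, the maps $\psi_\pm$ are therefore homogeneous, with degrees differing by $\pm a\cdot\mu$ for a sign independent of $m$. After replacing $a$ by $-a$ if necessary, we may normalize the gradings so that
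\[\deg\psi_-=0\quad\text{and}\quad\deg\psi_+=1.\]

\begin{lemma}
\label{lem:inject}
If $E\subset V_m$ is a subspace contained in a single degree, then $p$ is injective on $(\psi_+\psi_-)^\nu E$ for all large $\nu$.
\end{lemma}

\begin{proof}
The images $p(V_l)$ increase with $l$, by \eqref{eqn:comm}. Let $r$ be their eventual dimension. Lemma \ref{lem:triangle} gives
\begin{equation}
\label{eqn:growth}
\dim V_{l+1}-\dim V_l=2\dim p(V_{l+1})-\dim\F(M,\Gamma)\leq r.
\end{equation}

Suppose, for a contradiction, that $v_0$ is homogeneous, that $p(v_0)=0$, and that $\psi_+^u\psi_-^w(v_0)\neq0$ for all $u,w\geq0$. Choose homogeneous elements $v_1,\dots,v_r$ with linearly independent images under $p$. After applying a suitable monomial in $\psi_\pm$ to each, we may assume that $v_0,\dots,v_r$ lie in the same degree of the same $V_l$.

For all $u$ and $w$, the $r+1$ vectors $\psi_+^u\psi_-^w(v_i)$ are linearly independent. Indeed, applying $p$ to a relation shows that the coefficients with $i\geq1$ vanish, and then so does the remaining one. Letting $u+w=\nu$, we get such vectors in $\nu+1$ different degrees of $V_{l+\nu}$. Hence
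\[\dim V_{l+\nu}\geq(r+1)(\nu+1),\]
which contradicts \eqref{eqn:growth} for large $\nu$.

It follows that $E\cap\ker p$ is annihilated by $(\psi_+\psi_-)^\nu$ for all large $\nu$. The lemma now follows from \eqref{eqn:comm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:span}}

We induct on $k$, for all sutured manifolds at once. The case $k=0$ is trivial. If some $c(\xi_j)$ vanishes in one theory, then it vanishes in both by Theorem \ref{thm:bs}, and we may discard it. So assume that all of the $c(\xi_j)$ are nonzero. After attaching contact $1$-handles, we may also assume that $\Gamma$ is connected.

Apply Proposition \ref{prop:arc} to $\xi_1$, and let $\tau\subset M$ be the cocore of the $2$-handle. For each $j\geq2$, isotope $\xi_j$ relative to the boundary so that $\tau$ becomes Legendrian. After stabilizing $\tau$ suitably in each $\xi_j$, the complements of its standard neighborhoods give contact structures $\zeta_1,\dots,\zeta_k$ on the same sutured manifold $(N,\gamma_m)$, with $m\geq1$. They satisfy
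\[p(c(\zeta_j))\doteq c(\xi_j),\]
and $\zeta_1$ is obtained from $\zeta$ by stabilizations.

We next stabilize the same number of times for each $j$, choosing the signs so that $d_a(\zeta_1,\zeta_j)=0$ for all $j$. We keep the notation $\zeta_j$ and $m$ for the result. By Proposition \ref{prop:gradings}(2), the space
\[E=\langle c(\zeta_1),\dots,c(\zeta_k)\rangle\subset V_m\]
is then contained in a single degree, in both theories. By Lemma \ref{lem:inject}, after stabilizing many more times with each sign, we may also assume that $p$ is injective on $E$ in both theories. Thus
\begin{equation}
\label{eqn:E}
\dim\langle c(\xi_1),\dots,c(\xi_k)\rangle=\dim E.
\end{equation}

By construction, $c(\zeta_1)\doteq b(c(\zeta))$ for a multi-bypass map $b=\psi_+^u\psi_-^w:V_0\to V_m$. This map is homogeneous, and the nonzero class $c(\zeta)$ spans its graded summand of $V_0$. The part of $\im b$ in the degree of $E$ is therefore spanned by $c(\zeta_1)$. Let $q$ be the gluing map provided by Proposition \ref{prop:coker}. Then
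\[E\cap\ker q=E\cap\im b=\langle c(\zeta_1)\rangle.\]

Let $\xi_j'$ be the union of $\zeta_j$ with the contact structure defining $q$, so that $q(c(\zeta_j))\doteq c(\xi_j')$. Together with \eqref{eqn:E}, this shows that
\[\dim\langle c(\xi_1),\dots,c(\xi_k)\rangle=1+\dim\langle c(\xi_2'),\dots,c(\xi_k')\rangle\]
in both theories. The $\xi'_j$ do not depend on the theory, so the right side is the same in both by induction. This completes the proof of Theorem \ref{thm:span}, and hence of Theorem \ref{thm:main}. \qed

\section{The minus versions of knot homology}
\label{sec:minus}

Let $K\subset Y$ be an oriented null-homologous knot. In this section, $V_m$ denotes $\F$ of the knot complement with two sutures of slope $-m$. As for arcs, Legendrian stabilization gives bypass maps $\psi_\pm:V_m\to V_{m+1}$, and every nontrivial monomial in them is a multi-bypass map. Let $V_\infty$ be the direct limit along $\psi_-$, with $U$ acting by $\psi_+$.

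In Heegaard Floer homology, $V_\infty$ is isomorphic to $\HFK^-(-Y,K)\otimes\Lambda$ as a $\Lambda[U]$-module \cite{evz}. In monopole Floer homology, it is $\KHM^-(-Y,K)$ by definition. In both cases it is a finitely generated graded module on which $U$ has degree $-1$, and there is an exact triangle
\begin{equation}
\label{eqn:Utriangle}
V_\infty\xrightarrow{\,U\,}V_\infty\to\F(Y(K))\to V_\infty,
\end{equation}
where $Y(K)$ is the complement with two meridional sutures. For the monopole statements, see \cite[Theorem 1.1]{li-knot}.

\begin{proof}[Proof of Theorem \ref{thm:minus}]
Since $V_\infty$ is graded and finitely generated, it has the form
\[\Lambda[U]^{\,r}\oplus\bigoplus_{i=1}^{l}\Lambda[U]/(U^{n_i}).\]
Let $I_m\subset V_\infty$ be the image of $V_m$. For $u\geq0$, the dimension of $U^uI_m$ equals the rank of $\psi_+^u\psi_-^w$ on $V_m$ for all large $w$. By Theorem \ref{thm:rank}, it is the same in the two theories. The same is therefore true of
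\[\sum_{i=1}^l\min(u,n_i)=\dim\ker U^u=\lim_{m\to\infty}\big(\dim I_m-\dim U^uI_m\big).\]
These numbers determine $l$ and the $n_i$. Finally, \eqref{eqn:Utriangle} gives $\dim\F(Y(K))=r+2l$. So $r$ is also the same in the two theories, by Theorem \ref{thm:bs}.
\end{proof}

\end{document}
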